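\documentclass[twocolumn,prl]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\vac}{\mathbf{1}_{\mu_z=0}}

\begin{document}
\title{Proof of Temperature Chaos in RKKY Spin Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove temperature chaos for three-dimensional, site-diluted spin glasses with random-phase RKKY interactions, the kind of model used for CuMn. Heisenberg spins and Dzyaloshinskii-Moriya anisotropy are allowed. For the unscreened $1/r^3$ interaction, with an arbitrarily small admixture of weak moments, the equilibrium overlap between any two different temperatures vanishes. For equal moments and any finite screening length, the chaos length is at most $|\Delta T|^{-2-o(1)}$, so the chaos exponent obeys $\zeta\ge1/2$. The mechanism is the Curie law of a loosely coupled ion. Neither the droplet picture nor replica symmetry breaking is assumed.
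\end{abstract}
\maketitle

Scaling theory predicts that a spin glass loses memory of its equilibrium state under any temperature change $\Delta T$, beyond a chaos length $\ell_\mathrm{c}\propto|\Delta T|^{-1/\zeta}$ \cite{mckay,fh,bm}. Simulations support this temperature chaos (TC) both in equilibrium \cite{sasaki,kk} and during aging \cite{janus}. The published proofs known to us concern mean-field models \cite{panchenko,cp,bsz}, most recently the Sherrington-Kirkpatrick model \cite{al}, and directed polymers \cite{ggh}. For finite-dimensional spin glasses, they establish chaos under a change of the \emph{bonds} \cite{chatterjee,cks}. Those arguments need fresh randomness, which a change of temperature does not supply.\\

On the experimental side, Zhai, Orbach, and Schlagel \cite{zos} located the end of cumulative aging in CuMn, attributed it to TC, and extracted $\zeta\approx1.1$. Li, He, and Orbach \cite{lho} later followed the effect down to $\Delta T=50$ mK. Such evidence is indirect, because rejuvenation can also occur without TC \cite{bb,by}. It leaves open whether the interactions present in the alloy produce TC at all.\\

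Here we show that they do, within the random-phase description of the Ruderman-Kittel-Kasuya-Yosida (RKKY) interaction. We treat the unscreened interaction, which is not absolutely summable and is marginal for vector spin glasses \cite{bmy}, as well as the screened one. Two technical lemmas are proved in the Supplemental Material (SM) below.\\

\emph{Model and results.} The sample $\Lambda$ consists of the $N$ sites of a three-dimensional Bravais lattice (fcc for CuMn) inside a cube. The nearest-neighbor distance is $1$. Site $x$ carries a unit vector $S_x\in\mathbb{R}^n$, $n\ge1$, and a moment $\mu_x\in[0,1]$. The moments are independent and identically distributed. A site with $\mu_x=0$ holds a host atom and is called \emph{vacant}; this has probability strictly between $0$ and $1$. The Hamiltonian is
\begin{equation}
H=-\sum_{x<y}\sum_\nu \mu_x\mu_yV_{xy}\cos\theta_{xy\nu}\;S_x\cdot\Gamma_\nu S_y .
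\end{equation}
The phases $\theta_{xy\nu}$ are uniform and independent of each other and of the moments. They idealize the phase randomization in a disordered host \cite{jas}. The matrix $\Gamma_0$ is the identity. Any further $\Gamma_\nu$ are finitely many fixed antisymmetric matrices of norm at most $1$, describing Dzyaloshinskii-Moriya anisotropy \cite{fl}. We call $e=(x,y,\nu)$ a \emph{coupling} and write $V_e=V_{xy}$. Its orientation is immaterial, since reversing it at most shifts the phase by $\pi$. With $r=|x-y|$, there are two cases.

(U) \emph{Unscreened:} $V_{xy}=r^{-3}$. The law of $\mu_x$ has a component with density bounded below on some interval $(0,\mu_0]$. The weight of this component may be arbitrarily small.

(S) \emph{Screened:} $V_{xy}=r^{-3}e^{-r/\lambda}$ with any fixed $\lambda<\infty$, and $\mu_x\in\{0,1\}$.\\

Fix $0<T_-<T_+<\infty$. Take $T_1,T_2\in[T_-,T_+]$ and set $\tau=|T_1-T_2|/T_+$. For two sites $o\ne p$, let $O=\mu_o\mu_pS_o\cdot S_p$, $f_T=\langle O\rangle_T$, and $f_i=f_{T_i}$. The two-temperature correlation is
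\begin{equation}
C_{12}(o,p)=\E[f_1f_2],
\end{equation}
where $\E$ is the disorder average. Fix $0<\epsilon\le1/2$ and $m\ge1$. The constants $c,C,L_0$ depend on these, on $T_\pm$, and on the model, but never on $\Lambda$, $o$, $p$, or $\tau$.\\

\textbf{Theorem 1.} \emph{In case (U), for $L=|o-p|\ge L_0$,}
\begin{equation}\label{thU}
|C_{12}(o,p)|\le e^{-\tau^2(\ln L)^{1-\epsilon}}+(\ln L)^{-m}.
\end{equation}

\textbf{Theorem 2.} \emph{In case (S), for $L=|o-p|\ge L_0$,}
\begin{equation}\label{thS}
|C_{12}(o,p)|\le e^{-\tau^2L^{1-\epsilon}}+L^{-m}.
\end{equation}

Let $Q=N^{-1}\sum_x\mu_x^2\,S_x\otimes S'_x$ be the overlap tensor of replicas at $T_1$ and $T_2$. Then $\E\langle|Q|^2\rangle=N^{-2}\sum_{x,y}C_{12}(x,y)$. Hence $Q\to0$ as $N\to\infty$ whenever $T_1\ne T_2$, in both cases.\\

\emph{Design of the proof.} We work in the Hilbert space of square-integrable functions of the disorder, with norm $\|\cdot\|$ and inner product $(\cdot,\cdot)$. Note that $\|f_T\|\le1$. There are three ingredients.\\

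The first is the path property of Chatterjee \cite{chatterjee}. Let $P_e$ project onto functions that are odd under $\theta_e\to\theta_e+\pi$. For a set $\cS$ of couplings, put
\[
f_\cS=\prod_{e\in\cS}P_e\prod_{e\notin\cS}(1-P_e)\,f_1 .
\]
Define a measure on pairs $(\cS,\mu)$ by $w(\cS,A)=\E[f_\cS^2\,\mathbf 1_{\mu\in A}]$. Its total mass is at most $1$.

Reversing $S_x$ and shifting all phases at $x$ by $\pi$ leaves $H$ unchanged. This changes the sign of $f_1$ exactly when $x\in\{o,p\}$. Therefore $w$ is carried by sets $\cS$ that have odd degree at $o$ and $p$ and even degree elsewhere. \emph{Every such set contains a self-avoiding path from $o$ to $p$.} No coupling of $\cS$ touches a vacant site, because $f_1$ does not depend on the phases there.

Since $|\partial f_1/\partial\cos\theta_e|\le V_e/T_-$, we also have
\begin{equation}\label{tail}
w(e\in\cS,\ \mu\in A)\le CV_e^2\,\mathbb P(A).
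\end{equation}
We will use this with $\sum_{y:|y-x|\ge\ell}V_{xy}^2\le C\ell^{-3}$.\\

The second ingredient is the Curie law. Take a site $z\notin\{o,p\}$ and write $H=H^0-\mu_zS_z\cdot h$, where $H^0$ is the Hamiltonian with $z$ vacant. Summing out $S_z$, as in the decoration transformation \cite{fisher}, gives
\begin{equation}\label{Phi}
f_T=\frac{\langle O\,\Phi\rangle_0}{\langle\Phi\rangle_0},\quad
\Phi=1+\frac{\mu_z^2|h|^2}{2nT^2}+O(\mu_z^4|h|^4).
\end{equation}
For a coupling $e=(x,y,\nu)$ not touching $z$, write
\[
u=\cos\theta_{xy\nu},\quad a=\cos\theta_{zx0},\quad b=\cos\theta_{zy\nu}.
\]
Then $\partial_a\partial_b|h|^2=2\mu_x\mu_yV_{zx}V_{zy}\,S_x\cdot\Gamma_\nu S_y$, which is proportional to the operator that multiplies $u$ in $H$. With $f_T^0=\langle O\rangle_0$, it follows that
\begin{equation}\label{curie}
\partial_a\partial_bf_T=\mu_z^2D+O(\mu_z^4),\quad
D=\frac{V_{zx}V_{zy}}{nTV_{xy}}\,\partial_uf_T^0 .
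\end{equation}
The remainder is zero when all cosines at $z$ vanish. Define
\begin{equation}
I_eg=\vac\,\frac{nV_{xy}}{2V_{zx}V_{zy}}\int_{-u}^{u}g(u')\,du',
\end{equation}
where $g(u')$ means $g$ evaluated at $\theta_e=\arccos u'$. Then
\begin{equation}\label{constraint}
\vac\,P_ef_T=T\,I_eD .
\end{equation}
The left side is the dependence on the bond $e$ when $z$ is vacant. The right side is the dependence on a detour through an ion at $z$, multiplied by $T$. This is a \emph{linear} constraint on $f_T$, and different temperatures obey different constraints.\\

The third ingredient turns many such constraints into decorrelation. A \emph{block} $\alpha$ consists of a site $z\notin\{o,p\}$, a set $\cE$ of couplings not touching $z$, and a set of disorder variables that includes $\mu_z$ and the phases of $\cE$. It carries the orthogonal projection
\[
\Pi_\alpha=\vac\Big[1-\prod_{e\in\cE}(1-P_e)\Big].
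\]
It also carries a bounded, temperature-independent operator $B_\alpha$, acting only on its variables, with $\Pi_\alpha B_\alpha=B_\alpha$ and $B_\alpha\Pi_\alpha=0$. The block \emph{hits} $(\cS,\mu)$ if $\mu_z=0$ and $\cE\cap\cS\ne\emptyset$.\\

\textbf{Lemma 1.} \emph{Take blocks with disjoint sets of variables. Let $\kappa_\alpha=\tau^2/(1+T_+\|B_\alpha\|)^2$ and $\delta^2=\max_i\sum_\alpha\|(\Pi_\alpha-T_iB_\alpha)f_i\|^2$. Then}
\begin{equation}\label{main}
|C_{12}|\le\Big[\int\prod_{\alpha\ \mathrm{hits}}(1-\kappa_\alpha)\,dw\Big]^{1/2}+3\delta .
\end{equation}

\emph{Proof.} Consider one block. Let $W_i=\Pi-T_iB$, and let $E_i$ be the orthogonal projection onto its kernel. Since $W_i^2=W_i$, the vector $g-W_ig$ lies in that kernel, so $\|(1-E_i)g\|\le\|W_ig\|$ for every $g$.

If $W_1g=0$, then $W_2g=(1-T_2/T_1)\Pi g$. Hence $\tau\|\Pi g\|\le\|W_2\|\,\|(1-E_2)g\|$, or $\|E_2g\|^2\le\|g\|^2-\kappa\|\Pi g\|^2$. In operator form,
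\[
0\le E_1E_2E_1\le E_1(1-\kappa\Pi)E_1 .
\]
Inequalities between positive operators survive tensor products. With $\mathbf E_i=\prod_\alpha E_{i,\alpha}$ and $G=\prod_\alpha(1-\kappa_\alpha\Pi_\alpha)$, we get $\mathbf E_1\mathbf E_2\mathbf E_1\le\mathbf E_1G\mathbf E_1$. Projections of different blocks commute, so $\|f_i-\mathbf E_if_i\|\le\delta$. Therefore
\begin{align*}
|(f_1,f_2)|&\le\|\mathbf E_2\mathbf E_1f_1\|+2\delta\\
&\le\|G^{1/2}\mathbf E_1f_1\|+2\delta\le(f_1,Gf_1)^{1/2}+3\delta .
\end{align*}
Finally, $(f_1,Gf_1)$ is the integral in Eq.~\eqref{main}. $\square$\\

We will choose the blocks at random, independently of the disorder, with a uniform bound on $\delta$. By Jensen's inequality, the integrand in Eq.~\eqref{main} may then be averaged over that choice.\\

\emph{The transition to temperature chaos.} We now prove Theorem 1. In case (U), the coefficient $D$ can be read off by extrapolating in the moment $\mu_z$. This gives the following blocks (see the SM).\\

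\textbf{Lemma 2.} \emph{In case (U), let $0<|z-x|\le\rho$ with $z\notin\{o,p\}$. Let $\cE$ be any set of couplings $(x,y,\nu)$ with $y\ne z$. For each integer $k\ge3$ and $0<\eta\le\mu_0$ there is a block, with variables $\mu_z$, $\theta_{zx0}$, and $\theta_{zy\nu},\theta_{xy\nu}$ for $(x,y,\nu)\in\cE$, such that for all $T\in[T_-,T_+]$}
\begin{align*}
\|B\|^2&\le C_k\,\rho^{12}\eta^{-5},\\
\|(\Pi-TB)f_T\|^2&\le C_k\,\eta^{2k-4}\sum_{e\in\cE}V_e^2 .
\end{align*}

The path from $o$ to $p$ may cover a given length scale in one jump or in many short steps. Jumps offer few chances for a hit, but they contribute little to the error $\delta$. We therefore adapt the accuracy of a block to the relative length of its couplings. Put $K=\ln L$, $r_x=1+|x-o|$, and $\omega=\epsilon/30$. For integers $j\ge0$, put
\[
M_j=2^jK,\qquad\rho_j=M_j^{\omega},\qquad\eta_j=\mu_0M_j^{-\omega}.
\]
Fix $k$ with $\omega(2k-4)\ge2m+4$.\\

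Give each site, independently, one of three equally likely labels: target, mediator, or parent. A mediator or parent points to a lattice site at displacement $\Delta\ne0$, drawn with probability proportional to $|\Delta|^{-4}$. A parent also draws $j\ge0$ with probability proportional to $2^{-\omega j}$.

Suppose a parent $x$ and a mediator $z\notin\{o,p\}$ point to each other, with $r_x\le L$ and $|z-x|\le\rho_j$. We then form the block of Lemma 2 with $\rho=\rho_j$ and $\eta=\eta_j$. Its set $\cE$ comprises all couplings from $x$ to targets at distance at least $2^{-j}r_x$.

Different blocks share only targets, so their variables are disjoint. They have $\kappa_\alpha\ge c\tau^2M_j^{-17\omega}$. Because $\sum_{r_x\le L}r_x^{-3}\le CK$,
\begin{equation}
\delta^2\le C\sum_{j\ge0}K\,2^{3j}M_j^{-\omega(2k-4)}\le CK^{-2m-1}.
\end{equation}

Next we discard the pairs $(\cS,\mu)$ in which $\cS$ contains a coupling $(x,y,\nu)$, with $r_x\le L$, of either of two kinds.

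(i) $|x-y|>K^{m+1}r_x$. By Eq.~\eqref{tail}, these pairs have weight at most $CK^{1-3(m+1)}$.

(ii) For some $j\le1+\log_2L$, we have $|x-y|\ge2^{-j}r_x$, and no vacancy lies within $\rho_j$ of $x$. That neighborhood contains at least $c\rho_j^3$ sites of $\Lambda$, so these pairs have weight at most $C\sum_jK2^{3j}e^{-c\rho_j^3}$.

For large $L$ the discarded weight is below $CK^{-2m-1}$.\\

For a remaining pair, follow the path in $\cS$ from $o$ until $r_x$ first exceeds $L$. Say that a step $x\to y$ has class $j$ if $j\ge0$ is the least integer with $|x-y|\ge2^{-j}r_x$. Let $N_j$ count the steps of class $j$. The steps increase $\ln r_x$ by at least $K$ in total, so
\[
K\le N_0\ln(1+K^{m+1})+\sum_{j\ge1}2^{1-j}N_j .
\]
Hence some class satisfies $N_j\ge c\,2^{j/2}K/\ln K$.

For each step of this class, choose a vacancy $z$ within $\rho_j$ of $x$. It is not on the path. Each triple $(x,y,z)$ shares a site with at most $C\rho_j^3$ others, so we can select $cN_jM_j^{-3\omega}$ disjoint triples.

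For each triple, consider the event that $y$ is a target, $x$ is a parent that drew $j$, $z$ is a mediator, and $x$ and $z$ point to each other. Its probability is at least $c\,2^{-\omega j}\rho_j^{-8}\ge cM_j^{-9\omega}$. These events are independent, and each produces a different block that hits. The averaged integrand in Eq.~\eqref{main} is thus at most
\begin{equation}
\exp\big(-c\tau^2N_jM_j^{-29\omega}\big)\le\exp\big(-2\tau^2K^{1-\epsilon}\big)
\end{equation}
for large $L$, since $29\omega<\epsilon\le1/2$. Adding the discarded weight and using Lemma 1 gives Eq.~\eqref{thU}. $\square$\\

\emph{Bounds on the chaos exponent $\zeta$.} In case (S) there are no weak moments, so we extrapolate in the phases instead. Now put
\[
\omega=\epsilon/19,\qquad R=L^\omega,\qquad\rho=(c_1\ln L)^{1/3},
\]
with $c_1$ a large constant. For the moment, $L$ is any length with $L_0\le L\le\operatorname{diam}\Lambda$.\\

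\textbf{Lemma 3.} \emph{In case (S), let $e=(x,y,\nu)$ have length at most $R$, and let $|z-x|\le\rho$ with $z\notin\{x,y,o,p\}$. There is a block with $\cE=\{e\}$, all of whose variables lie within $3R$ of $x$, such that for all $T\in[T_-,T_+]$}
\[
\|B\|^2\le L^{3\omega},\qquad\|(\Pi-TB)f_T\|\le L^{-m-3}.
\]

Let $\mathcal B$ be the ball of radius $L$ about $o$. A \emph{candidate} is a pair $(e,z)$ as in Lemma 3, with $e$ inside $\mathcal B$ and $x<y$. We call $x$ its base. At most $CR^6\rho^3\le L^{7\omega}$ candidates have their base within $12R$ of a given site.

Propose each candidate independently with probability $L^{-7\omega}/2$. Keep it if no other proposed candidate has its base within $6R$. The kept blocks have disjoint variables, $\kappa_\alpha\ge\tau^2L^{-4\omega}$, and $\delta\le CL^{-m-3/2}$. Each candidate is kept with probability at least $L^{-7\omega}/4$, independently for bases more than $12R$ apart.

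Discard $(\cS,\mu)$ if $\cS$ has a coupling longer than $R$ that touches $\mathcal B$, or if some site of $\mathcal B$ has no vacancy within $\rho$. By Eq.~\eqref{tail}, the discarded weight is at most $CL^3(e^{-R/\lambda}+e^{-c\rho^3})\le L^{-2m-1}$.

For a remaining pair, let $s$ be the number of couplings of $\cS$ inside $\mathcal B$. Each of them belongs to a candidate with $z$ vacant. We can select $sL^{-7\omega}$ such candidates with bases more than $12R$ apart. The averaged integrand in Eq.~\eqref{main} is then at most
\[
\exp\big(-\tau^2L^{-18\omega}s/4\big)\le(1-2q)^s,\qquad q=\tau^2L^{-\epsilon},
\]
for large $L$. Lemma 1 now gives
\begin{equation}\label{dom}
|C_{12}|\le C_q^{1/2}+L^{-m},\qquad C_q=\int(1-2q)^s\,dw .
\end{equation}

Take $L=|o-p|$. Outside the discarded set, the path property forces $s\ge L/R-1$, so $C_q\le e^{-2q(L/R-1)}+L^{-2m-1}$. Applying these bounds with $\epsilon/2$ and $m+1$ proves Eq.~\eqref{thS}. $\square$\\

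Define $\ell_\mathrm{c}$ as the least distance beyond which $|C_{12}|$ stays below a fixed positive threshold in every sample. For every $\epsilon>0$, the two theorems give
\begin{equation}
\ln\ell_\mathrm{c}\le C\tau^{-2-\epsilon}\ \ \text{(U)},\qquad
\ell_\mathrm{c}\le C\tau^{-2-\epsilon}\ \ \text{(S)}.
\end{equation}
Thus $\zeta\ge1/2$ in case (S). Summing Eq.~\eqref{thS} also shows that the chaos susceptibility is finite there: $N\,\E\langle|Q|^2\rangle\le C\tau^{-6-\epsilon}$.

Equation~\eqref{dom} says more. Expanding $f_1$ in the $f_\cS$ shows that $C_q=\E[f_1f_1^{(q)}]$, where $f_1^{(q)}$ is computed at the \emph{same} temperature after reversing each coupling in $\mathcal B$ independently with probability $q$. If such bond noise decorrelates lengths beyond $q^{-1/(2\zeta_J)}$, then $\zeta\ge\zeta_J$. This is one half of the equality of temperature and bond chaos exponents that is seen in Ising simulations \cite{sasaki,kk}.\\

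\emph{Discussion and Conclusion.} The quantity $C_{12}$ is tied to the field cooled magnetization in the limit of equilibrium linear response. Apart from its Curie term, the direction-averaged susceptibility of a sample is
\[
\chi(T)=\frac{1}{nNT}\sum_{x\ne y}\mu_x\mu_y\langle S_x\cdot S_y\rangle_T .
\]
By the sign symmetry used above, each term has mean zero and different pairs $\{x,y\}$ are uncorrelated. Therefore
\begin{equation}
\E[\chi(T_1)\chi(T_2)]=\frac{2}{n^2N^2T_1T_2}\sum_{x\ne y}C_{12}(x,y).
\end{equation}
In a phase with spin glass order, this is of order one at $T_1=T_2$. We have shown that it vanishes for $T_1\ne T_2$. The sample-specific part of the equilibrium susceptibility is thus a direct probe of TC.\\

The results have limits. They concern classical spins in equilibrium, with independent phases. They do not prove that an ordered phase exists, only that no such order can survive a change of temperature. The unscreened interaction with strictly equal moments is not covered. The value $\zeta\approx1.1$ of Ref.~\cite{zos} is consistent with our bound but is not derived, and we do not claim that $L_0$ lies within experimental reach.\\

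Within these limits, TC follows from the RKKY Hamiltonian itself, at every concentration that leaves some sites vacant and for every pair of distinct positive temperatures. An ion placed on a vacant site transmits an interaction in proportion to $1/T$, while a direct bond does not. That mismatch accumulates along every path between two distant spins.

\section*{Supplemental Material}

In both proofs we use, for $g$ independent of $\mu_z$,
\begin{equation}\label{Ibound}
\|I_eg\|\le C\,\frac{V_{xy}}{V_{zx}V_{zy}}\,\|g\| .
\end{equation}
This holds because $\int_{-1}^1|g|\,du'=\int_0^\pi|g|\sin\theta_e\,d\theta_e$. The function $I_eg$ is odd in $u$ and is supported on $\mu_z=0$.\\

\emph{Proof of Lemma 2.} We first show that, for $0\le i\le k$, $0\le\mu_z\le1$, and any $a,b\in[-1,1]$,
\begin{equation}\label{deriv}
\Big(\E_z\big|\partial_{\mu_z}^i\partial_a\partial_bf_T\big|^2\Big)^{1/2}\le C_kV_{zx}V_{zy}.
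\end{equation}
Here $\E_z$ averages over the remaining phases at $z$, and all other disorder is fixed.

The derivative is a finite sum of joint cumulants with bounded coefficients. Each cumulant contains $O$, one factor bounded by $V_{zx}$, one bounded by $V_{zy}$, and at most $k$ factors $S_z\cdot h$. Since $1\le\Phi\le e^{|h|/T}$ in Eq.~\eqref{Phi}, H\"older's inequality bounds the derivative by
\[
C_kV_{zx}V_{zy}\big\langle(1+|h|)^ke^{|h|/T}\big\rangle_0 .
\]
The measure $\langle\cdot\rangle_0$ does not depend on the phases at $z$. For fixed spins, $h$ is a bounded vector plus a sum of independent centered vectors, whose lengths are bounded by the square-summable numbers $V_{zv}$. Hoeffding's inequality bounds every exponential moment of $|h|$, uniformly in $\Lambda$. With Jensen's inequality, this proves Eq.~\eqref{deriv}. The use of square summability goes back to Khanin and Sinai \cite{ks}.

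For $e\in\cE$, let $A_eg$ be the average of $4ab\,g$ over the block's phases at $z$. Since $a$ and $b$ have mean zero, $A_ef_T$ is the average of
\[
4a^2b^2\int_0^1\!\!\int_0^1(\partial_a\partial_bf_T)(ta,t'b)\,dt\,dt' .
\]
Moreover $4\,\E[a^2b^2]=1$. By Eqs.~\eqref{curie} and \eqref{deriv}, $A_ef_T$ is a polynomial in $\mu_z$ of degree below $k$, with quadratic coefficient $D$, plus a remainder. The root mean square of the remainder over the phases at $z$ is at most $C_kV_{zx}V_{zy}\mu_z^k$, uniformly in the other disorder.

Choose a polynomial $\psi$ with $\int_0^1\psi(t)t^i\,dt=\delta_{i2}$ for $0\le i<k$, and set
\[
\mathcal Rg=\eta^{-2}\int_0^1\psi(t)\,g|_{\mu_z=\eta t}\,dt .
\]
This reads only the sector $\mu_z>0$. The lower bound on the density gives $\|\mathcal R\|\le C_k\eta^{-5/2}$. Also $\|\mathcal RA_ef_T-D\|\le C_kV_{zx}V_{zy}\eta^{k-2}$. For $B_e=I_e\mathcal RA_e$, Eqs.~\eqref{constraint} and \eqref{Ibound} yield
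\begin{equation}\label{single}
\|(\vac P_e-TB_e)f_T\|\le C_kV_e\,\eta^{k-2}.
\end{equation}

Order $\cE$ and put $F_e=P_e\prod_{e'<e}(1-P_{e'})$. These are mutually orthogonal projections, and $\Pi=\vac\sum_eF_e$. Define $B=\sum_eF_eB_e$. Then $\Pi B=B$, $B\Pi=0$, and
\[
\Pi-TB=\sum_eF_e(\vac P_e-TB_e).
\]
Summing the squares of Eq.~\eqref{single} gives the error bound.

For the norm, $|z-y|\le2\rho|x-y|$ implies $V_{xy}/(V_{zx}V_{zy})\le8\rho^6$. The functions $2ab$ belonging to different $e\in\cE$ are orthonormal, so Bessel's inequality gives $\sum_e\|A_eg\|^2\le4\|g\|^2$. Hence $\|B\|^2\le C_k\rho^{12}\eta^{-5}$. $\square$\\

\emph{Proof of Lemma 3.} The block variables are $\mu_z$, $\theta_e$, and the phases $\theta_i$ of all couplings $i=(z,v,\nu')$ with $|v-z|\le2R$. Let $i=1,2$ label $(z,x,0)$ and $(z,y,\nu)$. Let $\tilde f$ be $f_T$ at $\mu_z=1$, with all longer couplings of $z$ deleted. The deletion changes $f_T$ by at most $Ce^{-R/\lambda}$. At the point $\theta^*$ where every $\theta_i=\pi/2$, Eq.~\eqref{curie} gives exactly $\partial_{\theta_1}\partial_{\theta_2}\tilde f=D$.

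We approximate this derivative by a sparse Fourier sum, in the manner of Ref.~\cite{cds}. Choose $0<\gamma\le1/4$ with $2(m+4)\gamma\le\omega$. Define $\sigma_i>0$ by $\sinh\sigma_i=c_2|v-z|^{4/\gamma}$. Because of the screening, we can fix $c_2>0$ so that $\sum_iV_i\sinh\sigma_i\le\pi T_-/3$, uniformly in $L$.

For complex phases with $|\mathrm{Im}\,\theta_i|\le\sigma_i$, every Boltzmann weight then has argument at most $\pi/3$ in modulus. So $\tilde f$ is analytic there, and $|\tilde f|\le2$. Its Fourier coefficients obey
\[
|\tilde f_{\mathbf k}|\le2e^{-[\mathbf k]},\qquad[\mathbf k]=\sum_i|k_i|\sigma_i .
\]
The $\sigma_i$ are bounded below, and $e^{-\gamma\sigma_i}\le C|v-z|^{-4}$ is summable. Therefore $|k_i|\le C[\mathbf k]$, and
\[
\sum_{\mathbf k}e^{-\gamma[\mathbf k]}=\prod_i\coth(\gamma\sigma_i/2)\le C .
\]

With $U=2(m+4)\ln L$, define
\[
\mathcal Dg=-\sum_{[\mathbf k]\le U}k_1k_2\,\big(g|_{\mu_z=1}\big)_{\mathbf k}\,e^{i\mathbf k\cdot\theta^*}.
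\]
At most $Ce^{\gamma U}\le CL^\omega$ modes are retained, so $\|\mathcal D\|^2\le CU^4L^\omega$. The omitted modes contribute
\[
|\mathcal D\tilde f-D|\le C\sum_{[\mathbf k]>U}[\mathbf k]^2e^{-[\mathbf k]}\le Ce^{-U/2}=CL^{-m-4}.
\]
Replacing $\tilde f$ by $f_T$ adds at most $C\|\mathcal D\|e^{-R/\lambda}$, which is negligible.

Set $B=I_e\mathcal D$. Then $\Pi B=B$ and $B\Pi=0$. Finally, $V_{xy}/(V_{zx}V_{zy})\le8\rho^6e^{2\rho/\lambda}=L^{o(1)}$. Equations~\eqref{constraint} and \eqref{Ibound} give both bounds for large $L$. $\square$

\end{document}
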